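\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Po}{\mathcal P}
\newcommand{\D}{\mathbf D}
\newcommand{\V}{\mathbf V}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathsf b}
\newcommand{\CC}{\mathsf C}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Star-representations over arbitrary coisotropic submanifolds
and a quantization functor for Poisson algebras}

\vspace{8mm}
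{\bf Abstract}\\[3mm]
\begin{minipage}{13cm}
Let $X$ be a Poisson manifold, $C$ a coisotropic submanifold of codimension $l$,
and $\star$ any star-product on $X$. We construct a differential representation of
$\star$ supported on $C$, globally and with no cohomological hypothesis. It acts on
the functions on the conormal bundle of $C$, or on any subbundle of corank one.
Locally, $l-1$ auxiliary variables therefore suffice, and we prove that this number
is optimal for every $l$. For $l=1$ this is Gl\"o\ss ner's theorem. It follows that,
with finitely many auxiliary variables, every Poisson map is quantizable for every
pair of star-products. We then construct a quantization functor on all Poisson
algebras of characteristic zero, singular ones included. It satisfies Dirac's
commutator rule exactly, and the Poisson algebra is a central subalgebra and a direct
summand of its classical limit. Poisson ideals lift to two-sided ideals and
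coisotropic submanifolds to left ideals.
\end{minipage}

\vspace{5mm}
\begin{minipage}{11cm}\footnotesize
{\bf Keywords:} deformation quantization, star-product, coisotropic submanifold\\
{\bf AMS Classification:} Primary 53D55, 16S80; Secondary 16E40, 17B63, 53D17
\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In deformation quantization \cite{BFFLS78}, the observables of a Poisson manifold $X$
are obtained by deforming the algebra $\A=C^\infty(X,\K)$, where $\K=\R$ or $\mathbb C$.
A \emph{star-product} is an associative $\K[[h]]$-bilinear product on $\A[[h]]$, with
unit $1$, of the form
\[
 f\star g=fg+\sum_{r\ge1}h^r\CC_r(f,g),\qquad \CC_1(f,g)-\CC_1(g,f)=\{f,g\},
\]
where the $\CC_r$ are bidifferential. Kontsevich \cite{Kon03} proved that star-products
always exist and classified them.

One would like to quantize the rest of Poisson geometry too. According to Lu's
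\emph{coisotropic creed} \cite{Lu93}, coisotropic submanifolds should give modules.
Poisson maps should then give homomorphisms, and reduced spaces should give commutants.
These problems were given a differential-geometric form in \cite{Bor04,BGHHW05}.
The classical limit of a representation of $\star$ by differential operators on a
manifold $Y$ is a coisotropic map $Y\to X$, and one asks for a converse. We say that
$\star$ is \emph{representable along} a map if the map arises in this way
(Definition \ref{DefRep}). A coisotropic map of constant rank is to be thought of as a
submersion $p:Y\to C$ onto a coisotropic submanifold, of codimension $l$ say.

Unconditional results are known for $l=0$, by Bordemann, Neumaier, Waldmann and Wei\ss\
\cite{BNWW10}, and for $l=1$, by Gl\"o\ss ner \cite{Glo98}. For $l\ge2$, work has
concentrated on $Y=C$. Bordemann, Ginot, Halbout, Herbig and Waldmann \cite{BGHHW05}
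study $\R^{n-l}\subset\R^n$ through an adapted $G_\infty$ formality, with the freedom to
choose the star-product. Cattaneo and Felder \cite{CF04,CF07} meet an anomaly in the
second cohomology of the conormal Lie algebroid $N^*C$. Bordemann \cite{Bor04} finds
obstructions related to the Atiyah--Molino class. Willwacher \cite{Wil07} gives a zero of
a Poisson structure on $\R^n$ at which the Kontsevich product is not representable.
Vector bundles of finite rank on $C$ meet obstructions as well, see \cite{Bar21}.

Our main result is that all obstructions disappear on a suitable $Y$ of finite dimension.
It also gives the exact dimension that is needed locally.

\begin{theorem}\label{Main}
Let $X$ be a Poisson manifold of dimension $n$, let $\star$ be any star-product on $X$,
and let $C$ be a closed submanifold of codimension $l\ge1$.
\begin{enumerate}
\item If $C$ is coisotropic, then $\star$ is representable along $E'\to C$ for every
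vector subbundle $E'\subset N^*C$ of corank $0$ or $1$, and along $C\times\R^n\to C$.
Conversely, if $\star$ is representable along some surjective submersion $Y\to C$, then
$C$ is coisotropic.
\item If $C$ is coisotropic and $p:Y\to C$ is a submersion with $\dim Y\ge n-1$, then
$\star$ is representable along $p$ near every point of $Y$.
\item This bound is optimal. For every $l\ge2$ there are $X$, $\star$, a coisotropic $C$
of codimension $l$ and a point $c\in C$ such that $\star$ is representable along no
submersion $p:Y\to C$ with $c\in p(Y)$ and $\dim Y\le n-2$.
\end{enumerate}
\end{theorem}

For $l=1$ and $E'=0$, the first statement is Gl\"o\ss ner's theorem. In the examples
for the third statement, the Poisson structure is zero and the obstruction appears at
order $h^2$.

Morphisms and reduction can be treated in the same generality. Let $\I$ be the vanishing
ideal of $C$ and $N(\I)=\{f\in\A:\{f,\I\}\subset\I\}$, so that $N(\I)/\I$ is the reduced
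Poisson algebra. Given a star-product $\star_1$ on $X_1$, let $\mathcal D_N(X_1,\star_1)$
be the algebra of formal series in $h$ of operators
\begin{equation}\label{EqDN}
 \psi\longmapsto\sum_\gamma a_\gamma\star_1\partial_u^\gamma\psi,
 \qquad a_\gamma,\psi\in C^\infty(X_1\times\R^N),
\end{equation}
where $u\in\R^N$ is a parameter for $\star_1$. It is a completed tensor product of the
star-product algebra with the differential operators on $\R^N$.

\begin{theorem}\label{MorRed}
\begin{enumerate}
\item Let $\phi:X_1\to X_2$ be a Poisson map, and let $\star_1,\star_2$ be any
star-products on $X_1,X_2$. For $N=\dim X_1+\dim X_2$ there is a unital homomorphism
\[
 \Phi:(C^\infty(X_2)[[h]],\star_2)\longrightarrow\mathcal D_N(X_1,\star_1),
 \qquad \Phi(f)=\phi^*f+O(h).
\]
If $\phi^*TX_2$ is trivial of positive rank, one can take $N=\dim X_2-1$.
\item For every coisotropic $C\subset X$ and every $\star$, there is a representation along
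a surjective submersion $Y\to C$, with $\dim Y=\dim X$, whose commutant $\mathcal E$ has
the following property. The algebra $N(\I)/\I$ is a central subalgebra of
$\mathcal E/h\mathcal E$, and any lifts of two of its elements satisfy
$[\tilde f,\tilde g]=-h\{f,g\}+O(h^2)$.
\end{enumerate}
\end{theorem}

For example, any $k$ Poisson-commuting functions lift to commuting elements of
$\mathcal D_{k-1}(X_1,\star_1)$, whatever the star-product.

These constructions involve choices. Our last result is a canonical version, valid for
all Poisson algebras. Let $\Po$ be a Poisson algebra over a field $\Bbbk$ of
characteristic zero. By a \emph{Dirac quantization} of $\Po$ we mean a $\Bbbk[h]$-algebra
$R$ without $h$-torsion, together with a linear map $\Po\to R$, $f\mapsto\hat f$, such that
\begin{equation}\label{EqDirac}
 \hat1=1,\qquad [\hat f,\hat g]=h\,\widehat{\{f,g\}},\qquad \hat f\hat g-\widehat{fg}\in hR.
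\end{equation}
The difficulty is that these rules might force the homomorphism $\Po\to R/hR$ to have a
kernel. A left ideal $\J\subset R$ is \emph{saturated} if $R/\J$ has no $h$-torsion. Its
classical limit is $\cl\J=\{f\in\Po:\hat f\in\J+hR\}$. Let $S$ be the symmetric algebra of
the vector space $\Po$, with the unit of $\Po$ identified with $1$, and let $K$ be the
kernel of the multiplication map $S\to\Po$.

\begin{theorem}\label{Functor}
Every Poisson algebra $\Po$ over $\Bbbk$ has an initial Dirac quantization $Q=Q(\Po)$,
which is therefore functorial for all Poisson homomorphisms.
\begin{enumerate}
\item $\Po$ embeds in the centre of $Q/hQ$, and
$Q/hQ\cong\Po\oplus K/K^2\oplus K^2/K^3\oplus\cdots$ as a $\Po$-module.
\item The classical limit of a saturated left ideal is an ideal closed under the bracket.
The classical limits of saturated two-sided ideals are exactly the Poisson ideals.
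\item Let $\Po=\A$ and let $C$ be a closed coisotropic submanifold. The smallest saturated
left ideal $\J$ containing all $\hat a$, $a\in\I$, satisfies $\cl\J=\I$. The algebra
$R=\mathrm{End}_Q(Q/\J)^{\mathrm{op}}$ is a Dirac quantization of $N(\I)/\I$, and
$N(\I)/\I\to R/hR$ is injective.
\end{enumerate}
\end{theorem}

Both constructions enlarge the classical object. For $l\ge2$ the modules of Theorem
\ref{Main} have infinite rank over $C$, and we make no claim about representations on $C$
itself. Likewise $Q/hQ$ is in general larger than $\Po$. Some enlargement is unavoidable,
by Theorem \ref{Main}.3 in the first case, and by Mathieu's Poisson algebras with no
deformation quantization \cite{Mat97} in the second.

The proofs use no formality theorem, and we indicate where their ideas come from. That the
obstructions lie in the cohomology of $N^*C$ is known from \cite{Bor04,CF04}. We make them
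vanish by letting $N^*C$ act on its local groupoid, or on a hypersurface in it. The
Hochschild computation of Section \ref{SecHKR} is known, see \cite{BGHHW05,BNWW10,Hur18}.
Poisson algebras sitting in the centre of a noncommutative classical limit appear in
\cite{Hay88,RVW96} and, in the module-finite case, as Poisson orders \cite{BG03}.
Adjoining an ideal divided by $h$ is the device of the quantum duality principle
\cite{Gav03} and of \cite[\S7.1]{KS12}. What is needed here is a
Poincar\'e--Birkhoff--Witt theorem for this operation along an arbitrary Poisson ideal. We
deduce it from the way Kashiwara and Vergne \cite{KV78} write the Campbell--Hausdorff
series. A different quantization functor, for duals of integrable Lie algebroids and with
bimodules as arrows, is due to Landsman \cite{Lan01}.

\smallskip
\noindent{\bf Notation.} Poisson structures on manifolds are real. Differential operators
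have locally bounded order, and $\D(Y)$ is the algebra of differential operators on $Y$.
For a bilinear map we write $\phi^-(f,g)=\phi(f,g)-\phi(g,f)$. We put $E=N^*C$.

\section{Multidifferential operators over a submanifold}\label{SecHKR}

Let $C\subset X$ be a closed submanifold of codimension $l\ge0$ and $p:Y\to C$ a
submersion. We use local coordinates $x=(x',x'')$ on $X$ with $C=\{x''=0\}$, and $(x',u)$ on
$Y$, and we write $\partial_\mu=\partial/\partial x''_\mu$. A function $f\in\A$ acts on
$C^\infty(Y)$ as multiplication by $p^*(f|_C)$, and we denote this operator by $f$ again.
So $\I$ acts by zero. Let $\V\subset\D(Y)$ be the algebra of \emph{vertical} operators,
those commuting with $\A$. Locally they are the operators without derivatives in $x'$.

A \emph{$k$-cochain} is a multilinear map $\phi:\A^k\to\D(Y)$ which, locally on $Y$, is a
finite sum
\[
 \phi(f_1,\dots,f_k)=\sum a_{\alpha\beta\gamma}(x',u)\,
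 (\partial^{\alpha_1}f_1)\cdots(\partial^{\alpha_k}f_k)\,\partial_{x'}^\beta\partial_u^\gamma .
\]
Cochains form a complex under the Hochschild differential $\bb$ of the $\A$-bimodule $\D(Y)$.

\begin{defi}\label{DefRep}
A \emph{representation of $\star$ along $p$} is a series $\rho=\sum h^r\rho_r$ of
$1$-cochains with $\rho_0(f)=f$ and $\rho(f\star g)=\rho(f)\rho(g)$.
\end{defi}

Then $\rho(1)=1$, since $\rho(1)$ is an invertible idempotent. A representation restricts
to open subsets of $Y$ and extends trivially to $Y\times\R^k$.

Let $\Omega^k$ be the space of $k$-forms on the bundle $p^*E$ with values in vertical
operators. We view them as alternating maps $\I^k\to\V$, through $a\mapsto da|_C$. For a
cochain $\phi$ and $a_1,\dots,a_k\in\I$, put
\[
 [\phi](a_1,\dots,a_k)=\sum_{\sigma}\mathrm{sgn}(\sigma)\,\phi(a_{\sigma(1)},\dots,a_{\sigma(k)}).
\]

\begin{prop}\label{HKR}
The map $\phi\mapsto[\phi]$ induces an isomorphism from the $k$-th cohomology of the
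cochain complex onto $\Omega^k$.
\end{prop}

\begin{proof}
We have $[\bb\phi]=0$, because $\A$ is commutative and $\I$ acts by zero. In a chart,
replace the derivatives of $f_i$ by variables $\xi_i=(\xi_i',\xi_i'')$, and $\partial_{x'}$
by $\eta$. A cochain becomes a polynomial with coefficients in $\V$, and
\begin{align*}
 (\bb\phi)(\xi_0,\dots,\xi_k;\eta)={}&\phi(\xi_1,\dots,\xi_k;\eta)
 +\sum_{i=1}^k(-1)^i\phi(\dots,\xi_{i-1}+\xi_i,\dots;\eta)\\
 &+(-1)^{k+1}\phi(\xi_0,\dots,\xi_{k-1};\xi'_k+\eta).
\end{align*}
This is the tensor product of $\V$ with the graded dual of the bar complex computing
$\mathrm{Tor}^{\K[x]}(\K,\K[x]/(x''))$. By the Koszul resolution, $\mathrm{Tor}_k$ has
dimension $\binom lk$. The $\binom lk$ cocycles
$\partial_{\mu_1}f_1\cdots\partial_{\mu_k}f_k$, with $\mu_1<\dots<\mu_k$, have independent
alternations, so they give a basis of its dual. Their alternations are also a basis of
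$\Omega^k$ over $\V$. This proves the statement in a chart.

Both $\bb$ and $[\,\cdot\,]$ commute with left multiplication by $C^\infty(Y)$. Local
cocycles and local primitives can therefore be glued with a partition of unity on $Y$.
\end{proof}

\section{Thickenings of a coisotropic submanifold}

In this section $C$ is coisotropic, that is, $\{\I,\I\}\subset\I$. Then $E$ is a Lie
algebroid, with bracket $[da,db]=d\{a,b\}$ and anchor $da\mapsto\{a,\cdot\}|_C$
\cite{Wei88}. An \emph{action} of $E$ on $p:Y\to C$ is a $C^\infty(C)$-linear Lie algebra
homomorphism $\alpha\mapsto\alpha_Y$ from sections of $E$ to vector fields on $Y$, such that
$\alpha_Y$ projects to the anchor of $\alpha$. It makes $p^*E$ a Lie algebroid over $Y$.
For $a\in\I$ we write $a_Y=(da)_Y$.

\begin{defi}
A \emph{thickening of defect $\delta$} of $C$ is a surjective submersion $p:Y\to C$ with an
action of $E$ and a subalgebroid $H\subset p^*E$ of corank $\delta$, such that the anchor
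maps $H$ isomorphically onto the vertical tangent bundle of some vector bundle structure
$Y\to Y_0$.
\end{defi}

The projection $Y\to Y_0$ is in general different from $p$.

\subsection{Vanishing of cohomology}

\begin{lemma}\label{Vanish}
Let $Y$ be a thickening of defect $\delta\le1$, and let $W$ be a vector bundle on $Y$ with a
flat $p^*E$-connection. Then $H^k(p^*E;W)=0$ for $k>\delta$. The same holds for an
increasing union of such bundles, if forms take their values locally in one of them.
\end{lemma}

\begin{proof}
Forms on $H$ with flat coefficients make up a de Rham complex along the fibres of
$Y\to Y_0$. Radial parallel transport trivializes the coefficients along these fibres, and
the radial homotopy shows that the complex is exact in positive degrees. The homotopy
integrates over compact segments, so it applies to increasing unions too. This settles
$\delta=0$. For $\delta=1$, use the exact sequence of complexes
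\[
 0\to\Omega^{\bullet-1}\big(H;(p^*E/H)^*\otimes W\big)\to\Omega^\bullet(p^*E;W)
 \to\Omega^\bullet(H;W)\to0,
\]
in which $p^*E/H$ carries the Bott connection.
\end{proof}

\subsection{Construction of thickenings}

We use the following form of the tubular neighbourhood theorem. If $r:Z\to C$ is a smooth
retraction, then $C$ has arbitrarily small neighbourhoods on which $r$ is isomorphic to the
projection of the normal bundle. One obtains them from an exponential map along the fibres
of $r$.

Every Lie algebroid integrates to a local Lie groupoid \cite{CrF03,CMS20}. We need only the
following consequence. There are a manifold $G\supset C$, submersive retractions
$s,t:G\to C$, and vector fields $\alpha^R,\alpha^L$ for each section $\alpha$ of $E$, such that:
\begin{itemize}
\item $\alpha\mapsto\alpha^R$ is an action on $t:G\to C$ and identifies $t^*E$ with $\ker ds$;
\item $\alpha\mapsto\alpha^L$ identifies $s^*E$ with $\ker dt$;
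\item $[\alpha^L,\beta^R]=0$, and $\alpha^L\equiv\alpha^R$ modulo $TC$ along $C$.
\end{itemize}
After shrinking $G$, we identify $s:G\to C$ with the vector bundle $E$.

\begin{prop}\label{Thick}
\begin{enumerate}
\item For every vector bundle $F\to C$, some thickening of defect $0$ contains an open
subset isomorphic over $C$ to $E\oplus F$.
\item For every subbundle $E'\subset E$ of corank one, some thickening of defect $1$
contains an open subset isomorphic over $C$ to $E'$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $Y=\{(g,v)\in G\times F:v\in F_{s(g)}\}$, with $p(g,v)=t(g)$ and
$\alpha_Y=(\alpha^R,0)$. The anchor identifies $p^*E$ with the vertical tangent bundle of
the vector bundle $Y\to F$. Moreover $p$ is a retraction onto $C\subset Y$, whose normal
bundle is $E\oplus F$.

2. Choose a line bundle $\ell$ with $E=E'\oplus\ell$, and let $\ell^L\subset\ker dt$ be the
corresponding line field on $G$. It is transverse to the hypersurface $E'\subset G$ along
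$C$. Let $Y\subset E'$ be an open disc bundle on which transversality persists. Then
$p=t|_Y$ is a submersion and a retraction onto $C$, with normal bundle $E'$.

Define $\alpha_Y$ as the projection of $\alpha^R|_Y$ to $TY$ along $\ell^L$. Near a point of
$Y$, let $\varpi$ be the retraction of $G$ onto $Y$ along the integral curves of $\ell^L$.
Then $t=p\circ\varpi$. As $\alpha^R$ commutes with a local generator of $\ell^L$, it is
$\varpi$-related to $\alpha_Y$. Hence $\alpha\mapsto\alpha_Y$ is an action.

A local section $\sum\psi_\mu\alpha_\mu$ of $p^*E$ corresponds to the vector field
$\sum(\varpi^*\psi_\mu)\alpha_\mu^R$, and this correspondence preserves brackets. Vector
fields tangent to $Y$ are closed under the bracket. So $H=\ker ds\cap TY$ is a subalgebroid
of $p^*E=\ker ds|_Y$. It has corank one, and its anchor is the inclusion of the vertical
tangent bundle of the disc bundle $s:Y\to C$.
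\end{proof}

\section{Computation of the obstructions}

Let $p:Y\to C$ be a surjective submersion. For a series of $1$-cochains $\rho$ with
$\rho_0(f)=f$, put
\[
 \Theta(f,g)=\rho(f)\rho(g)-\rho(f\star g)=\sum_{r\ge1}h^r\Theta_r(f,g),
 \qquad \nabla_a=\rho_1(a)\quad(a\in\I).
\]

\subsection{The first order}

\begin{lemma}\label{First}
One can achieve $\Theta_1=0$ if and only if $C$ is coisotropic. If $E$ acts on $Y$, one can
require in addition that every $\nabla_a-a_Y$ be a multiplication operator.
\end{lemma}

\begin{proof}
We have $\Theta_1=\bb\rho_1-\rho_0\circ\CC_1$. The cochain $\rho_0\circ\CC_1$ is a cocycle
with class $(a,b)\mapsto p^*(\{a,b\}|_C)$. The first assertion follows from Proposition
\ref{HKR}. Evaluating $\Theta_1=0$ on $(f,a)$ and $(a,f)$ gives
\begin{equation}\label{EqNabla}
 \nabla_{fa}=f\nabla_a-\CC_1(f,a),\qquad[\nabla_a,f]=\{a,f\}\qquad(f\in\A,\ a\in\I).
\end{equation}
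Put $\theta(a)=\nabla_a-a_Y-\nabla_a(1)$, where the last term is a multiplication operator.
By \eqref{EqNabla}, $\theta(a)$ is vertical and $\theta(fa)=f\theta(a)$. Writing locally
$a=\sum f_\mu x''_\mu$, we see that $\theta\in\Omega^1$. Now subtract from $\rho_1$ a
$1$-cocycle with class $\theta$.
\end{proof}

\subsection{The higher orders}

Assume $\Theta_1=0$. By \eqref{EqNabla}, the map $T\mapsto[\nabla_a,T]$ preserves $\V$, and on
$\V$ it depends $\A$-linearly on $a$. It is thus a $p^*E$-connection, provided that
$\nabla_a-a_Y$ is a multiplication operator, as we assume from now on. It preserves the
filtration of $\V$ by the order, whose terms are the sections of vector bundles on $Y$.
Let $d_\nabla$ be its exterior derivative on $\Omega^\bullet$. In degrees one and two,
\begin{align*}
 d_\nabla\theta(a,b)&=[\nabla_a,\theta(b)]-[\nabla_b,\theta(a)]-\theta(\{a,b\}),\\
 d_\nabla\omega(a,b,c)&=\sum_{\rm cyclic}\big([\nabla_a,\omega(b,c)]+\omega(a,\{b,c\})\big).
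\end{align*}
On forms with values in $C^\infty(Y)\subset\V$, this is the differential of the algebroid $p^*E$.

\begin{lemma}\label{Obs}
Suppose that $\Theta=O(h^r)$ with $r\ge2$.
\begin{enumerate}
\item $\Theta_r$ is a cocycle, and $d_\nabla[\Theta_r]=0$.
\item Let $\xi$ be a $1$-cocycle with class $\theta$. If $r=2$, assume that $\theta$ takes
its values in $C^\infty(Y)$. Replacing $\rho$ by $\rho+h^{r-1}\xi$ preserves the condition
$\Theta=O(h^r)$ and adds $d_\nabla\theta$ to $[\Theta_r]$.
\item If $[\Theta_r]=0$, one can change $\rho_r$ so that $\Theta=O(h^{r+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Associativity gives
\[
 \rho(f)\Theta(g,k)-\Theta(f\star g,k)+\Theta(f,g\star k)-\Theta(f,g)\rho(k)=0 .
\]
The coefficient of $h^r$ is $\bb\Theta_r=0$. Similarly, the Jacobi identity gives
\[
 \sum_{\rm cyclic}\big([\rho(a),\Theta^-(b,c)]+\Theta^-(a,[b,c]_\star)\big)=0 .
\]
For $a,b,c\in\I$ we have $\rho(a)=h\nabla_a+O(h^2)$ and $[b,c]_\star=h\{b,c\}+O(h^2)$. So the
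coefficient of $h^{r+1}$ is $d_\nabla[\Theta_r]=0$.

2. The change in $\Theta(f,g)$ is
\[
 h^{r-1}\big(\rho(f)\xi(g)+\xi(f)\rho(g)-\xi(f\star g)\big)+h^{2r-2}\xi(f)\xi(g).
\]
Its coefficient of $h^{r-1}$ is $\bb\xi=0$. The alternation on $\I$ of its coefficient of
$h^r$ is $d_\nabla\theta$, plus $[\theta(a),\theta(b)]$ if $r=2$. This commutator vanishes by
hypothesis.

3. Adding $h^r\zeta$ to $\rho$ adds $\bb\zeta$ to $\Theta_r$. Apply Proposition \ref{HKR}.
\end{proof}

\begin{theorem}\label{Exist}
Every star-product on $X$ is representable along every thickening of $C$ of defect at most one.
\end{theorem}

\begin{proof}
Start from $\rho=\rho_0+h\rho_1$ as in Lemma \ref{First}. Then
\begin{equation}\label{EqCurv}
 [\Theta_2](a,b)=[\nabla_a,\nabla_b]-\nabla_{\{a,b\}}-\CC_2^-(a,b).
\end{equation}
Since $[a_Y,b_Y]=\{a,b\}_Y$, this form takes its values in $C^\infty(Y)$. It is closed by Lemma
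\ref{Obs}.1. By Lemma \ref{Vanish} with trivial coefficients, it has a primitive with values
in $C^\infty(Y)$. Parts 2 and 3 of Lemma \ref{Obs} now give $\Theta=O(h^3)$, and the operators
$\nabla_a-a_Y$ are still multiplications.

From here on $\rho_1$ is fixed. The left side of \eqref{EqCurv} is zero and $\CC_2^-(a,b)$
commutes with $\V$, so the connection on $\V$ is flat. By Lemma \ref{Vanish},
$(\Omega^\bullet,d_\nabla)$ is exact in degree two. If $\Theta=O(h^r)$ with $r\ge3$, Lemma
\ref{Obs} therefore gives $\Theta=O(h^{r+1})$ after changes in $\rho_{r-1}$ and $\rho_r$ only.
The procedure converges $h$-adically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, parts 1 and 2]
Apply Theorem \ref{Exist} to the thickenings of Proposition \ref{Thick}, and restrict to the
open subsets given there. This yields representations along $E'$ and along $E\oplus F$. A
bundle of rank $l$ on a manifold of dimension $n-l$ embeds in the trivial bundle of rank $n$,
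so we may choose $E\oplus F=C\times\R^n$. The converse is Lemma \ref{First}.

If $E$ is trivial, we obtain representations along $C\times\R^N\to C$ for all $N\ge l-1$.
Every submersion as in part 2 is locally of this form.
\end{proof}

\subsection{Morphisms and reduction}

\begin{proof}[Proof of Theorem \ref{MorRed}]
1. As in \cite{Bor04}, we pass to the graph. Give $X_2\times X_1$ the star-product
$\star_2\otimes\star_1^{\rm op}$. The graph of $\phi$ is coisotropic and diffeomorphic to $X_1$,
and its conormal bundle is $\phi^*T^*X_2$. For the stated values of $N$, Theorem \ref{Main}
gives commuting representations $\rho'$ of $\star_2$ and $\rho''$ of $\star_1^{\rm op}$ on
$Y=X_1\times\R^N$.

Now $\rho''$ is a representation along $Y\to X_1$, and so is $\sigma(f)\psi=\psi\star_1f$. If the
two agree modulo $h^r$, then $\rho''_r-\sigma_r$ is a $1$-cocycle. By Proposition \ref{HKR} with
$l=0$, it has the form $f\mapsto[f,T]$. After conjugating $\rho''$ by $1+h^rT$, they agree modulo
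$h^{r+1}$. Conjugating $\rho'$ at the same time, we may thus assume $\rho''=\sigma$.

The commutant of $\sigma$ in $\D(Y)[[h]]$ is $\mathcal D_N(X_1,\star_1)$. Indeed, the operators
\eqref{EqDN} commute with $\sigma$. Conversely, the leading term of an element of the commutant
is vertical, so one can subtract an operator \eqref{EqDN}, divide by $h$ and repeat. Hence
$\Phi=\rho'$ has the required properties.

2. Take the thickening $Y=G$, of defect $0$, and the representation of Theorem \ref{Exist}. Let
$\mathcal E$ be its commutant in $\D(Y)[[h]]$. We claim that
\[
 \mathcal E/h\mathcal E=\{T_0\in\V:d_\nabla T_0=0\}.
\]
The leading term of an element of $\mathcal E$ clearly lies in this space. Conversely, start
from such a $T=T_0$, and suppose that $\Delta(f)=[\rho(f),T]$ equals $h^r\Delta_r(f)+O(h^{r+1})$.
We have $\Delta(f\star g)=\rho(f)\Delta(g)+\Delta(f)\rho(g)$. At order $r$, this says that
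$\Delta_r$ is a cocycle. Its alternation on $\I$ at order $r+1$ says that $d_\nabla[\Delta_r]=0$.

For $r=1$, we have $[\Delta_1]=d_\nabla T_0=0$. For $r\ge2$, Lemma \ref{Vanish} gives $T'\in\V$
with $d_\nabla T'=-[\Delta_r]$, and adding $h^{r-1}T'$ to $T$ makes $[\Delta_r]$ zero. In both
cases $\Delta_r$ is then a coboundary, which we remove by changing $T$ at order $r$. This proves
the claim.

By \eqref{EqNabla}, $N(\I)/\I$ is a central subalgebra of this space. If $\tilde f,\tilde g$ are
lifts of $f,g\in N(\I)$, then
\[
 [\rho(f),\rho(g)]+[\tilde f,\tilde g]=[\rho(f)-\tilde f,\rho(g)-\tilde g]=O(h^2),
\]
which is the stated formula.
\end{proof}

\section{Optimality of the number of variables}

The operators $\nabla_a$ of a general representation can have any order. The lower bound
therefore rests on a statement about arbitrary commuting differential operators.

\begin{prop}\label{Commuting}
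Let $\mathcal D$ be the algebra of differential operators with coefficients in
$\K[[u_1,\dots,u_N]]$, and let $D_1,\dots,D_l\in\mathcal D$ commute. Suppose that for every real
skew matrix $(\omega_{ab})$ there are $T_1,\dots,T_l\in\mathcal D$ with
\begin{equation}\label{EqLin}
 [D_a,T_b]-[D_b,T_a]=\omega_{ab}.
\end{equation}
Then $N\ge l-1$.
\end{prop}

\begin{proof}
We first write the $D_a$ as functions of at most $N$ commuting elements of a larger algebra.
For a field $F\supset\K$, let $W_F=F[[z,\nu]][\nu^{-1}]$, where $z=(u,\eta)$ consists of $2N$
variables, with the product
\[
 f*g=\sum_\alpha\frac{\nu^{|\alpha|}}{\alpha!}\,\partial_\eta^\alpha f\,\partial_u^\alpha g .
\]
The assignment $\partial_u\mapsto\eta/\nu$ embeds $\mathcal D$ in $W_\K$. The product is homogeneous
for $\deg z=1$ and $\deg\nu=2$. So commuting elements of $F[[z,\nu]]$ without constant term can be
substituted into any series in $F[[x_1,\dots,x_m,\nu]][\nu^{-1}]$.

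A \emph{frame of length $m$} consists of an embedding of $\K$-algebras $\mathcal D\subset W_F$, a
renumbering of the $D_a$, and elements $Z_1,\dots,Z_m\in F[[z,\nu]]$ without constant term, such that:
\begin{itemize}
\item the $Z_i$ commute with each other and with all the $D_a$;
\item the series $e_i=Z_i|_{\nu=0}$ have independent differentials at $z=0$;
\item for $i\le m$, one has $D_i=\phi_i(Z_1,\dots,Z_{i-1})+\nu^{k_i}Z_i$ for some series $\phi_i$
and some integer $k_i$.
\end{itemize}
A frame of length $0$ exists. The $de_i(0)$ span an isotropic subspace, so $m\le N$. Take a frame
of maximal length. We claim that every $D_a$ is a series in $Z=(Z_1,\dots,Z_m)$.

Suppose that $D_a-\phi(Z)=\nu^k(e+O(\nu))$ for some series $\phi$ and some $e\in F[[z]]$. If
$de\wedge de_1\wedge\dots\wedge de_m=0$, then $e$ is a series in the $e_i$, because these are part of
a coordinate system. We can then improve $\phi$ and increase $k$. If this goes on indefinitely, the
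claim holds for $D_a$.

Otherwise we reach a stage at which the wedge product is nonzero. Renumber $a$ as $m+1$, and put
$Z_{m+1}=\nu^{-k}(D_a-\phi(Z))$ and $e_{m+1}=e$. We now move the origin to a generic point. Let $w$
be $2N$ new variables and $F'$ the fraction field of $F[[w]]$. The substitution $z\mapsto w+z$ is an
embedding $\tau:W_F\to W_{F'}$. Put $Z_i'=\tau Z_i-e_i(w)$. The differentials at $0$ of the leading
terms of the $Z'_i$ are the $de_i(w)$, which are independent over $F'$. For every series $\phi$ in
$x_1,\dots,x_m$, we have $\tau(\phi(Z))=\phi'(Z')$, where
$\phi'(x)=\phi(e_1(w)+x_1,\dots,e_m(w)+x_m)$. So $Z'_1,\dots,Z'_{m+1}$ is a longer frame. This
contradiction proves the claim.

The commutative ring $F[[x,y,\nu]][\nu^{-1}]$ acts on $W_F$, with $x_i$ and $y_i$ acting as left and
right multiplication by $Z_i$. By the claim, $[D_a,\cdot\,]$ is the action of an element $g_a$ of the
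ideal $(x_1-y_1,\dots,x_m-y_m)$. By the third property of a frame, we can choose these elements so
that $g_1,\dots,g_m$ generate this ideal.

Suppose that $l\ge m+2$. Expressing $g_{l-1}$ and $g_l$ in terms of $g_1,\dots,g_m$ gives two
relations $\sum A_ag_a=0$ and $\sum B_ag_a=0$, with $(A_{l-1},A_l)=(1,0)$ and $(B_{l-1},B_l)=(0,1)$.
Take $\omega_{l-1,l}=1=-\omega_{l,l-1}$, with all other entries zero. Then \eqref{EqLin} gives
\[
 0=\sum_{a,b}A_aB_b\,(g_aT_b-g_bT_a)=\sum_{a,b}A_aB_b\cdot\omega_{ab}=1 ,
\]
which is absurd. Hence $l\le m+1\le N+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, part 3]
Let $X=\R^l\times\Lambda^2\R^l$, with coordinates $(x_a,\omega_{ab})$, and put
\[
 f\star g=\exp\Big(\frac{h^2}2\sum_{a,b}\omega_{ab}\,\partial_{x_a}\partial_{y_b}\Big)
 f(x,\omega)\,g(y,\omega)\Big|_{y=x}.
\]
This is a star-product for the zero Poisson structure. So $C=\{x=0\}$ is coisotropic of
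codimension $l$. Let $c$ be the origin.

Consider a representation along a submersion with fibres of dimension $N$, near a point over $c$.
By \eqref{EqNabla}, the operators $\nabla_{x_a}$ are vertical. By \eqref{EqCurv}, which holds for any
series $\rho$ with $\Theta_1=0$, they satisfy $[\nabla_{x_a},\nabla_{x_b}]=\omega_{ab}$. They are thus
smooth families, indexed by $\omega$, of differential operators in $N$ variables. Let $D_a$ be their
values at $\omega=0$, and $T_a$ their derivatives at $0$ in a given direction. After taking Taylor
series of the coefficients, the hypotheses of Proposition \ref{Commuting} hold. Hence $N\ge l-1$,
that is, $\dim Y\ge\dim X-1$.
\end{proof}

\section{A quantization functor}

\subsection{Poisson ideals and the Campbell--Hausdorff product}

Let $\g$ be a Lie algebra over $\Bbbk$, of any dimension. Let $U_h\g$ be the $\Bbbk[h]$-algebra
generated by $\g$, with relations $xy-yx=h[x,y]$. Symmetrization identifies it with $S\g[h]$,
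equipped with Gutt's product $\star=\sum h^rB_r$ \cite{Gut83}. The operator $B_r$ lowers the degree by
$r$. For $x,y\in\g$ and $f\in S\g$,
\[
 [x,f]_\star=h\{x,f\},\qquad e^x\star e^y=e^{\mathrm{ch}(x,y)},\qquad
 \mathrm{ch}(x,y)=h^{-1}\log(e^{hx}e^{hy}).
\]
Identities involving exponentials are read as formal series in the coordinates of $x$ and $y$. The
coefficients of $e^x\otimes e^y$ span $S\g\otimes S\g$. For $i\le0$, the power $K^i$ of an ideal is the
whole algebra.

\begin{prop}\label{PBW}
For every Poisson ideal $K\subset S\g$, one has $B_r(K^a,K^b)\subset K^{a+b-r}$. For $r\ge1$, one
also has $B_r(\g,K^b)\subset K^{b-r+1}$.
\end{prop}

\begin{proof}
Let $w$ be a homogeneous Lie polynomial of degree $m$ in two variables. In a basis of $\g$, write
$w(x,y)=\sum_{|\alpha|+|\beta|=m}x^\alpha y^\beta w_{\alpha\beta}$ with $w_{\alpha\beta}\in\g$. Define
\[
 T^1_w(f\otimes g)=\sum\{w_{\alpha\beta},\partial^\alpha f\}\otimes\partial^\beta g,\qquad
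 T^2_w(f\otimes g)=\sum\partial^\alpha f\otimes\{w_{\alpha\beta},\partial^\beta g\}.
\]
These sums are finite. Put $\mathcal K^j=\sum_{a+b=j}K^a\otimes K^b$. A derivative maps $K^a$ into
$K^{a-1}$, whereas a Poisson bracket preserves $K^a$. So $T^1_w$ and $T^2_w$ map $\mathcal K^j$ into
$\mathcal K^{j-m}$.

Let $v,w$ both have degree $m$, and put $T=T^1_v+T^2_w$. Then
\[
 T(e^x\otimes e^y)=[v(x,y),x]\,e^x\otimes e^y+e^x\otimes[w(x,y),y]\,e^y .
\]
Therefore $\exp(h^mT)(e^x\otimes e^y)=e^{x'}\otimes e^{y'}$, where $(x',y')$ is the image of $(x,y)$
under the formal flow, at time $h^m$, of the vector field $([v,x],[w,y])$.

We construct operators $\mathcal F_m$ with $\mathcal F_0=1$ and
\[
 \mathcal F_m(e^x\otimes e^y)=e^{x_m}\otimes e^{y_m},\qquad
 x_m+y_m\equiv\mathrm{ch}(x,y)\pmod{h^{m+1}},
\]
such that the coefficients of $h^j$ in $x_m$ and $y_m$ are Lie polynomials of degree $j+1$. Given
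$\mathcal F_{m-1}$, the coefficient of $h^m$ in $\mathrm{ch}(x,y)-x_{m-1}-y_{m-1}$ is a Lie polynomial
of degree $m+1\ge2$. It can thus be written $[v,x]+[w,y]$, and we take
$\mathcal F_m=\exp(h^m(T^1_v+T^2_w))\,\mathcal F_{m-1}$.

Let $\mathcal F$ be the limit. Then $\star$ is $\mathcal F$ followed by the commutative product. The
coefficient of $h^r$ in $\mathcal F$ maps $\mathcal K^j$ into $\mathcal K^{j-r}$, which proves the first
assertion.

The term of $\mathrm{ch}(x,y)$ that is linear in $x$ and of degree $r\ge1$ in $y$ is a multiple of
$[\mathrm{ad}_y^{r-1}x,y]$. So $B_r(x,g)=\sum_{|\beta|=r-1}\{w_\beta,\partial^\beta g\}$ for some
$w_\beta\in\g$. The second assertion follows.
\end{proof}

\subsection{The universal Dirac quantization}

\begin{proof}[Proof of Theorem \ref{Functor}: existence and part 1]
Take for $\g$ the Lie algebra $\Po$. The kernel of $S\g\to\Po$ is a Poisson ideal. The unit of $\Po$ is
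central in $\g$, so the product $\star$ and Proposition \ref{PBW} descend to $S$ and $K$. Define
\[
 Q=\bigoplus_{i\in\mathbb Z}h^{-i}K^i\subset S[h,h^{-1}].
\]
By Proposition \ref{PBW}, this is a subalgebra for $\star$, and plainly
$Q/hQ=\bigoplus_{i\ge0}K^i/K^{i+1}$. Let $\hat f\in S$ be the generator corresponding to $f\in\Po$. The
first two rules in \eqref{EqDirac} are clear. The third holds because
$\hat f\star\hat g-\widehat{fg}\in K+hS\subset hQ$.

For $g\in K^i$, we have $[\hat f,h^{-i}g]_\star=h\cdot h^{-i}\{\hat f,g\}\in hQ$. So $\hat f$ is central
modulo $h$. By the second assertion of Proposition \ref{PBW},
$\hat f\star h^{-i}g\equiv h^{-i}\hat fg$ modulo $hQ$. Hence $\Po$ acts on each $K^i/K^{i+1}$ in the usual
way, and is itself the summand $S/K$.

It remains to prove that $Q$ is initial. Put $\mathcal N_j=S[h]\cap h^jQ$, so that
$\mathcal N_j=K^j+h\mathcal N_{j-1}$ for $j\ge1$. For $f_1,\dots,f_j\in K$,
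\[
 f_1\star\dots\star f_j-f_1\cdots f_j\in\mathcal N_j\cap hS[h]=h\mathcal N_{j-1}.
\]
By induction, $\mathcal N_j$ is the $j$-th power of $\mathcal N_1=K+hS[h]$ for the product $\star$.

Let $R$ be a Dirac quantization. The first two rules give a unique homomorphism $(S[h],\star)\to R$
compatible with $f\mapsto\hat f$. By the third, its reduction $S\to R/hR$ factors through $\Po$. So
$\mathcal N_1$ maps into $hR$, and $\mathcal N_j$ maps into $h^jR$. As $R$ has no $h$-torsion, the
homomorphism extends uniquely to $Q=\bigcup_jh^{-j}\mathcal N_j$.
\end{proof}

\begin{rem}
Mathieu's examples have the form $\Po=\Bbbk\oplus\mathfrak s$, where $\mathfrak s$ is a simple Lie
algebra with zero commutative product. In this case $Q(\Po)=\bigoplus_{j\ge0}h^jU_{\le2j}(\mathfrak s)$,
with $\hat x=hx$ for $x\in\mathfrak s$.
\end{rem}

\subsection{Ideals and reduction}

\begin{proof}[Proof of Theorem \ref{Functor}, part 2]
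Let $\J$ be a saturated left ideal and $M=Q/\J$. Since $\Po$ is central in $Q/hQ$, the set $\cl\J$ is the
annihilator of $M/hM$ in $\Po$, hence an ideal. If $f,g\in\cl\J$, then $[\hat f,\hat g]M\subset h^2M$. So
$\{f,g\}\in\cl\J$.

Suppose that $\J$ is two-sided, and write $\hat f=j+hq$ with $j\in\J$. For any $g\in\Po$, we have
$[\hat g,j]\in\J\cap hQ=h\J$ and $[\hat g,q]\in hQ$. Hence $\{g,f\}\in\cl\J$.

Conversely, let $J$ be a Poisson ideal. The kernel of $Q(\Po)\to Q(\Po/J)$ is a saturated two-sided ideal
containing $\hat f$ for all $f\in J$. Its classical limit is $J$, by part 1 applied to $\Po/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Functor}, part 3]
Clearly $\I\subset\cl\J$. Fix $c\in C$. We show that every element of $\cl\J$ vanishes at $c$.

By \cite{Wei83}, there is a Poisson submersion $s:\Sigma\to X$ from a symplectic manifold with $c$ in its
image. The submanifold $s^{-1}(C)$ is coisotropic, so it contains a Lagrangian germ through each of its
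points. After shrinking, we may assume that $\Sigma$ is a ball in $\R^{2m}$ with Darboux coordinates
$(u,\eta)$, that $s(0)=c$, and that $s$ maps $L=\{\eta=0\}$ into $C$. We write $f$ for $s^*f$. Its
Hamiltonian vector field is
$X_f=\{f,\cdot\}=\sum_i(\partial_{\eta_i}f\,\partial_{u_i}-\partial_{u_i}f\,\partial_{\eta_i})$.

Let $M_j$ be the space of currents $\sum_{|\beta|\le j}\gamma_\beta\,\partial^\beta\delta(\eta)$, where the
$\gamma_\beta$ are smooth $m$-forms. Put $M=\bigoplus_jt^jM_j$. This is a torsion-free $\K[t]$-module, and we
let $h$ act as $t^2$. Functions vanishing on $L$ map $M$ into $tM$, and the operators $\partial_{u_i}$ and
$t\partial_{\eta_i}$ preserve $M$. Consider the Kostant--Souriau operators
\[
 \hat f=f-\sum_i\eta_i\partial_{\eta_i}f+h\,\mathcal L_{X_f},
\]
where $\mathcal L$ is the Lie derivative. They preserve $M$ and satisfy the first two rules in
\eqref{EqDirac}. Put $f^0(u)=f(u,0)$. By Taylor's formula,
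\begin{equation}\label{EqHat}
 \hat f\equiv f^0-t\sum_i(\partial_{u_i}f^0)\,(t\partial_{\eta_i})\pmod{h\,\mathrm{End}(M)}.
\end{equation}
The right side is multiplicative in $f$ modulo $t^2=h$. So the third rule holds as well, and $M$ is a
$Q$-module by the universal property.

Let $\psi=\delta(\eta)\,d\eta_1\wedge\dots\wedge d\eta_m\in M_0$ be the current of integration over $L$. For
$a\in\I$, the function $a-\sum\eta_i\partial_{\eta_i}a$ vanishes on $L$, and $X_a$ is tangent to $L$. Hence
$\hat a\psi=0$. As $M$ has no torsion, $\J\psi=0$. If $f\in\cl\J$, then $\hat f\psi\in hM$, and \eqref{EqHat}
gives $f^0=0$. In particular $f(c)=0$. Thus $\cl\J=\I$.

Finally, $R=N(\J)/\J$, where $N(\J)=\{q\in Q:\J q\subset\J\}$. For $f\in N(\I)$ and $a\in\I$, the identity
$\hat a\hat f=\hat f\hat a+h\widehat{\{a,f\}}$ shows that $\hat f\in N(\J)$. Since $\J$ is saturated, $N(\J)$
also contains $(\hat f\hat g-\widehat{fg})/h$ for $f,g\in N(\I)$. So $f\mapsto\hat f$ makes $R$ a Dirac
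quantization of $N(\I)/\I$. The map $N(\I)/\I\to R/hR$ is injective because $\cl\J=\I$.
\end{proof}

\begin{thebibliography}{BGHHW05}

\bibitem[Bar21]{Bar21} V.~Baranovsky, \emph{Chern classes of quantizable coisotropic bundles},
arXiv:2104.00810.

\bibitem[BFFLS78]{BFFLS78} F.~Bayen, M.~Flato, C.~Fr{\o}nsdal, A.~Lichnerowicz, D.~Sternheimer,
\emph{Deformation theory and quantization}, Ann. Physics 111 (1978).

\bibitem[Bor04]{Bor04} M.~Bordemann, \emph{(Bi)modules, morphismes et r\'eduction des star-produits: le cas
symplectique, feuilletages et obstructions}, arXiv:math/0403334.

\bibitem[BGHHW05]{BGHHW05} M.~Bordemann, G.~Ginot, G.~Halbout, H.-C.~Herbig, S.~Waldmann,
\emph{Formalit\'e $G_\infty$ adapt\'ee et star-repr\'esentations sur des sous-vari\'et\'es
co\"{\i}sotropes}, arXiv preprint (2005).

\bibitem[BNWW10]{BNWW10} M.~Bordemann, N.~Neumaier, S.~Waldmann, S.~Wei\ss, \emph{Deformation quantization
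of surjective submersions and principal fibre bundles}, J. reine angew. Math. 639 (2010).

\bibitem[BG03]{BG03} K.~A.~Brown, I.~Gordon, \emph{Poisson orders, symplectic reflection algebras and
representation theory}, J. reine angew. Math. 559 (2003).

\bibitem[CMS20]{CMS20} A.~Cabrera, I.~M\u{a}rcu\c{t}, M.~A.~Salazar, \emph{On local integration of Lie
brackets}, J. reine angew. Math. 760 (2020).

\bibitem[CF04]{CF04} A.~S.~Cattaneo, G.~Felder, \emph{Coisotropic submanifolds in Poisson geometry and branes
in the Poisson sigma model}, Lett. Math. Phys. 69 (2004).

\bibitem[CF07]{CF07} A.~S.~Cattaneo, G.~Felder, \emph{Relative formality theorem and quantisation of
coisotropic submanifolds}, Adv. Math. 208 (2007).

\bibitem[CrF03]{CrF03} M.~Crainic, R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157
(2003).

\bibitem[Gav03]{Gav03} F.~Gavarini, \emph{The global quantum duality principle: theory, examples, and
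applications}, arXiv:math/0303019.

\bibitem[Gl\"o98]{Glo98} P.~Gl\"o\ss ner, \emph{Star-product reduction for coisotropic submanifolds of
codimension 1}, preprint (1998).

\bibitem[Gut83]{Gut83} S.~Gutt, \emph{An explicit $*$-product on the cotangent bundle of a Lie group},
Lett. Math. Phys. 7 (1983).

\bibitem[Hay88]{Hay88} T.~Hayashi, \emph{Sugawara operators and Kac--Kazhdan conjecture}, Invent. Math. 94
(1988).

\bibitem[Hur18]{Hur18} B.~Hurle, \emph{Bimodule deformation of fibered manifolds and the HKR theorem},
arXiv:1806.01131.

\bibitem[KS12]{KS12} M.~Kashiwara, P.~Schapira, \emph{Deformation quantization modules}, Ast\'erisque 345
(2012).

\bibitem[KV78]{KV78} M.~Kashiwara, M.~Vergne, \emph{The Campbell--Hausdorff formula and invariant
hyperfunctions}, Invent. Math. 47 (1978).

\bibitem[Kon03]{Kon03} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys.
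66 (2003).

\bibitem[Lan01]{Lan01} N.~P.~Landsman, \emph{Quantization as a functor}, arXiv:math-ph/0107023.

\bibitem[Lu93]{Lu93} J.-H.~Lu, \emph{Moment maps at the quantum level}, Comm. Math. Phys. 157 (1993).

\bibitem[Mat97]{Mat97} O.~Mathieu, \emph{Homologies associated with Poisson structures}, in: Deformation
Theory and Symplectic Geometry, Kluwer (1997).

\bibitem[RVW96]{RVW96} N.~Reshetikhin, A.~A.~Voronov, A.~Weinstein, \emph{Semiquantum geometry},
arXiv:q-alg/9606007.

\bibitem[Wei83]{Wei83} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom.
18 (1983).

\bibitem[Wei88]{Wei88} A.~Weinstein, \emph{Coisotropic calculus and Poisson groupoids}, J. Math. Soc. Japan
40 (1988).

\bibitem[Wil07]{Wil07} T.~Willwacher, \emph{A counterexample to the quantizability of modules}, Lett. Math.
Phys. 81 (2007).

\end{thebibliography}

\end{document}
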